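\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\Q{\mathcal Q}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\h{\mathfrak h}
\def\sfc{\mathsf c}
\def\sfs{\mathsf s}
\def\sfr{\mathsf r}
\def\sff{\mathsf f}
\def\la{\langle}
\def\ra{\rangle}
\def\Re{\operatorname{Re}}
\def\dG{\mathrm d\Gamma}

\begin{document}

\title[Binding conditions for atoms with a fixed or moving nucleus]
{Binding conditions for atoms with a fixed or moving nucleus in
non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the binding conditions for $N$ electrons with spin and a nucleus of
arbitrary mass, coupled to the quantized radiation field with arbitrary
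strength. The attraction at infinity only has to exceed the Hardy threshold of
order $|x|^{-2}$. As applications, we show that every mobile atom and positive
ion has a ground state at a total momentum of least energy, and we give a
criterion for the existence of negative molecular ions.
\end{abstract}

\maketitle

\section{Introduction}

Zhislin's theorem \cite{Zh} states that the Schr\"odinger operator of $N$
electrons and a nucleus of charge $Z>N-1$ has a ground state. Its core is the
binding condition
\begin{equation}\label{bind}
E_N<E_n+E^0_{N-n}\qquad\text{for all }0\le n<N,
\end{equation}
where $E_n$ is the lowest energy of the nucleus with $n$ electrons, and $E^0_K$
that of $K$ electrons alone. To verify \eqref{bind}, one places two clusters at
a distance $L$ and compares their attraction with a kinetic energy of order
$L^{-2}$. This works for every nuclear mass, and for every attraction that
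beats Hardy's inequality.

In non-relativistic QED, each cluster carries a cloud of photons which also has
to be localized. Bach, Fr\"ohlich and Sigal \cite{BFS} obtained ground states
for small coupling. Griesemer, Lieb and Loss \cite{GLL} showed that for fixed
nuclei, \eqref{bind} implies the existence of a ground state at any coupling,
and they settled the case $N=1$. Barbaroux, Chen and Vugalter \cite{BCV} proved
$E_N<E_{N-1}+E_1^0$ for potentials with Coulomb tails. They assumed that the
ion and the free electron at total momentum zero have sufficiently regular
ground states, which for the electron was available at small coupling. Lieb and
Loss \cite{LL} then proved \eqref{bind} for fixed nuclei, $N<Z+1$, and all
couplings. The photon localization errors are $o(L^{-1})$ in \cite{BCV} and
$O(L^{-1-\varepsilon})$ in \cite{LL}. Both are much larger than $L^{-2}$.

Less is known for a nucleus of finite mass. Small coupling was treated in
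\cite{AGG}. For general coupling, Loss, Miyao and Spohn \cite{LMS} obtained
ground states at small total momentum under two hypotheses. The first is a
binding condition, which for electrons with spin they verified for a
sufficiently heavy nucleus. The second is that the energy is smallest at total
momentum zero, which they verified in the absence of spin and of Fermi
statistics. For ions they also needed an infrared cutoff. Hasler and Siebert
\cite{HS} dispensed with this cutoff for a single particle, still under the
second hypothesis.

We show here that the photon field costs only $o(L^{-2})$. This has three
consequences, valid for all couplings, with spin and the Pauli principle, and
without an infrared cutoff.
\begin{itemize}
\item[i)] The condition \eqref{bind} holds for $N<Z+1$ and \emph{every}
nuclear mass.
\item[ii)] Mobile atoms and positive ions have a ground state at a total
momentum which minimizes the energy. Neither hypothesis of \cite{LMS} is
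assumed.
\item[iii)] Coulomb tails can be replaced by tails $-\gamma|x|^{-2}$, where
$\gamma$ is subject to the same sharp condition as for Schr\"odinger operators.
\end{itemize}
We do not prove that the minimizing momentum is zero. The ultraviolet cutoff
has to be Lipschitz continuous; this includes the cutoffs of \cite{BCV,LL}, but
not the sharp cutoff of \cite{LMS,HS}.

As in \cite{BCV}, we first study the infrared behaviour of the ground states of
the clusters, and then combine two of them into a trial state. The existence
proof follows the compactness scheme of \cite{GLL,Ge}. The idea of improving the
infrared bound by means of the minimality of the energy in the total momentum
is taken from \cite{HS}; see also \cite{Fu}. For photon localization we use the
doubled Fock space of \cite{DG}. The main new point concerns the trial state.
Localizing the photons produces an error of exact order $L^{-2}$, which comes
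from the vacuum fluctuations of the soft modes. We compute this error, and
cancel it by adding one soft photon to the state. For electrons bound to a
fixed nucleus, this correction is the first order of the Pauli--Fierz gauge
transformation.

\section{Definitions and main results}

Following \cite{LL2}, we avoid polarization vectors by adding an uncoupled
longitudinal mode. Thus $\F$ is the symmetric Fock space over
$\h=L^2(\R^3;\mathbb C^3)$. The extra mode does not change any infimum of a
spectrum of the form $E_n$ or $E_K^0$, and the ground states constructed below
contain no longitudinal photons. We use the same letter for an element of $\h$
in the momentum variable $k$ and in the position variable $y$. Let $\omega=|k|$,
$H_f=\dG(\omega)$, $P_f=\dG(k)$, $N_f=\dG(1)$, and for $\mu=1,2,3$,
\[
G^\mu(k)=\frac{\zeta(|k|)}{2\pi|k|^{1/2}}
\Big(\mathbf e_\mu-\frac{k_\mu k}{|k|^2}\Big),\qquad
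G_x=e^{-ik\cdot x}G,\qquad \tilde G_x=\operatorname{curl}_xG_x .
\]
The cutoff $\zeta$ is a real Lipschitz function which vanishes on
$[\Lambda,\infty)$. The fields are $A(x)=a(G_x)+a^*(G_x)$ and
$B(x)=a(\tilde G_x)+a^*(\tilde G_x)$.

The electrons $j\ge1$ are fermions of spin $1/2$, with $m_j=1/2$ and
$e_j=\sqrt\alpha$. The nucleus $j=0$ is spinless, with mass $m_0\in(0,\infty]$
and $e_0\in\R$ (physically, $e_0=-Z\sqrt\alpha$). With $p_j=-i\nabla_{x_j}$ and
$\pi_j=p_j+e_jA(x_j)$, the Hamiltonian is
\begin{equation}\label{ham}
H_N=\frac{\pi_0^2}{2m_0}+\sum_{j=1}^N\big\{\pi_j^2+\kappa\,\sigma_j\cdot B(x_j)
+V(x_j-x_0)\big\}+\sum_{1\le l<j\le N}W(x_j-x_l)+H_f .
\end{equation}
It is defined by its quadratic form, and $\kappa\in\R$ is arbitrary. If
$m_0=\infty$, we omit the first term and set $x_0=0$; for $\kappa=\sqrt\alpha$
this is the operator of \cite{BCV}. The real potentials $V$ and $W$ are
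infinitesimally form bounded relative to $-\Delta$ and tend to zero at
infinity, and $W$ is radial.

A \emph{cluster} $\C$ consists of the nucleus and $n\ge0$ electrons, or of
$K\ge1$ electrons. Its Hamiltonian $H_\C$ is made of $H_f$ and the terms of
\eqref{ham} that involve only its particles. We set $E_\C=\inf\sigma(H_\C)$,
written $E_n$ and $E^0_K$ in the two cases. We call $\C$ \emph{bound} if
$E_\C<E_{\C'}+E_{\C''}$ for every decomposition into two clusters. A single
particle is always bound.

Let $M$ be the mass of $\C$, $X$ its center of mass, and $\xi_j=x_j-X$. If
$M<\infty$, the substitution $\Psi=e^{iX\cdot(P-P_f)}\phi(\xi)$ decomposes
$H_\C$ into fibers $H_\C(P)$ of total momentum $P$. These are obtained by
replacing $x_j$ by $\xi_j$, and $p_j$ by
\[
p_j(P)=p_j^{\rm rel}+\frac{m_j}{M}(P-P_f),
\]
where $p_j^{\rm rel}$ is $-i\nabla_{x_j}$ acting on functions of $\xi$. If $\C$
contains a fixed nucleus, we put $X=0$, $1/M=0$ and $H_\C(P)=H_\C$, and sums
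over the particles of $\C$ extend over its electrons.

\begin{theorem}\label{main}
Let $\alpha\ge0$, $\kappa$, $e_0$, $\zeta$ and $m_0\in(0,\infty]$ be arbitrary.
Assume that $V(x)\le\bar V(|x|)$ and $W(x)\le\bar W(|x|)$ for large $|x|$, where
$\bar V(r)$ and $\bar W(r)$ are $O(1/r)$ and satisfy
\begin{equation}\label{tail}
\limsup_{r\to\infty}\,r^2\big(\bar V(r)+n\bar W(r)\big)
<-\frac14\Big(1+\frac1{2m_0+n}\Big),\qquad n=0,\dots,N-1 .
\end{equation}
Then \eqref{bind} holds. If $m_0=\infty$, then $H_N$ has a ground state. If
$m_0<\infty$, there is $P_*\in\R^3$ such that $E_N=\inf\sigma(H_N)$ is an
eigenvalue of $H_N(P_*)$.
\end{theorem}

\begin{remark}
The Coulomb tail condition of \cite{BCV} corresponds to $\bar V=-\gamma_0/r$,
$\bar W=\gamma_1/r$ with $\gamma_0>(N-1)\gamma_1$. Then the left side of
\eqref{tail} is $-\infty$. The constant in \eqref{tail} cannot be improved
uniformly in the coupling. Indeed, for $N=1$, $\alpha=\kappa=e_0=0$ and
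$V=-\frac14(1+\frac1{2m_0})|x|^{-2}\mathbf 1_{|x|>1}$, Hardy's inequality
excludes binding.
\end{remark}

\begin{corollary}\label{atoms}
Let $V=-\beta Z/|x|$ and $W=\beta/|x|$ with $\beta>0$. The conclusions of
Theorem~\ref{main} hold for all $N<Z+1$, all nuclear masses, and all values of
$\alpha$ and $\Lambda$.
\end{corollary}

Errors of size $o(L^{-2})$ also allow us to go beyond $N<Z+1$. Let
$d_c\approx1.28$ be the critical dipole strength of Fermi and Teller \cite{FT},
that is, the largest $d$ for which $-\Delta-d\,x_3|x|^{-3}\ge0$ on
$C_0^\infty(\R^3\setminus\{0\})$.

\begin{theorem}\label{anion}
Let $m_0=\infty$, $W=\beta/|x|$ and $V=-\beta\sum_aZ_a/|x-R_a|$, where $\beta>0$
and the sum is finite, with $Z=\sum_aZ_a$ a positive integer. Assume that in
every ground state of $H_Z$, the dipole moment
$\mathbf d=\sum_aZ_aR_a-\la\sum_lx_l\ra$ satisfies $\beta|\mathbf d|>d_c$. Then
\eqref{bind} holds for $N=Z+1$, and $H_{Z+1}$ has a ground state.
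\end{theorem}

\section{Properties of the ground state of a bound cluster}

In this section we fix a bound cluster and write $E=E_\C$. The forms of $H_\C$
and $H_\C(P)$ are denoted by $h$ and $h_P$, and $\la\xi\ra=(1+|\xi|^2)^{1/2}$.
We introduce the current
\[
v=\sum_j\frac{e_j}{m_j}\pi_j .
\]

\begin{theorem}\label{gs}
There are $P\in\R^3$ and a normalized $\psi$ with $H_\C(P)\psi=E\psi$, such that
$q=H_\C(P)-E$ and $u(k)=a(k)\psi$ have the following properties.
\begin{itemize}
\item[i)] The vectors $\la\xi\ra\psi$, $\la\xi\ra\pi_j\psi$ and
$\la\xi\ra N_f^{1/2}\psi$ have finite norm.
\item[ii)] We have $k\cdot u(k)=0$, and $u(k)=0$ for $|k|\ge\Lambda$. Away from
$k=0$, $u$ is locally Lipschitz, with $\|u(k)\|\le C|k|^{-1}$ and
$\|\nabla u(k)\|\le C|k|^{-2}$. Moreover, $\|u(k)\|=o(|k|^{-1})$ as $k\to0$.
\item[iii)] There are $z_\mu\perp\ker q$ with $v_\mu\psi=q^{1/2}z_\mu$. We have
$|\la v_\mu\psi,u(k)\ra|\le C|k|^{-1/2}$, and
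\[
\la v_\mu\psi,u(k)\ra=-\sum_{\mu'}\la z_\mu,z_{\mu'}\ra G^{\mu'}(k)
+o(|k|^{-1/2})\qquad(k\to0).
\]
\end{itemize}
\end{theorem}

\subsection{Quadratic forms}
The standard estimates
\begin{equation}\label{std}
\|a(F)\phi\|\le\|\omega^{-1/2}F\|\,\|H_f^{1/2}\phi\|,\qquad
\|a^*(F)\phi\|\le\|a(F)\phi\|+\|F\|\,\|\phi\|
\end{equation}
show that $h+C$ is equivalent to $\sum_jp_j^2+H_f+1$. In the same way, $h_P+C$
is equivalent to $\sum_jp_j(P)^2+H_f+1$, uniformly in $P$. The form domain $\Q$
of $h_P$ does not depend on $P$. A form core $\mathcal D$ consists of the
vectors with finitely many photons whose components are smooth and compactly
supported in $\xi$ and in the momenta $k_l\ne0$.

Let $M<\infty$. Since $P=\sum_jp_j(P)+P_f$ and $|P_f|\le H_f$, we have
$\inf\sigma(H_\C(P))\to\infty$ as $|P|\to\infty$. For real normalized $g$,
\begin{equation}\label{spread}
h\big[g(X)e^{iX\cdot(P-P_f)}\phi\big]=h_P[\phi]
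+\tfrac1{2M}\|\nabla g\|^2\|\phi\|^2 .
\end{equation}
Together with the fiber decomposition, this gives
$E=\inf_P\inf\sigma(H_\C(P))$.

For a real bounded Lipschitz function $g$ of the positions, symmetric in the
electrons, we will use the IMS formula
\begin{equation}\label{ims}
h[g\phi]=\Re h(g^2\phi,\phi)+\sum_j\tfrac1{2m_j}\big\||\nabla_jg|\phi\big\|^2 ,
\end{equation}
and its analogue for $h_P$.

We also need the form in normal order. Set
$\mathcal N(F;\phi)=2\|a(F)\phi\|^2+2\Re\la a^*(F)\phi,a(F)\phi\ra$. Since
$k\cdot G(k)=0$, we have, with summation over $\mu$ understood,
\begin{equation}\label{normal}
\|\pi_j\phi\|^2=\|p_j\phi\|^2+4e_j\Re\la p_j\phi,a(G_{x_j})\phi\ra
+e_j^2\mathcal N(G_{x_j};\phi)+e_j^2\|G\|^2\|\phi\|^2 .
\end{equation}
The same holds in the fibers. Suppose that we replace $G_{x_j}$ by
$G_{x_j}+\delta_j$ in \eqref{normal}, keeping the last term, and
$\tilde G_{x_j}$ by $\tilde G_{x_j}+\tilde\delta_j$ in the spin term. Then the
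energy changes by
\begin{equation}\label{change}
\I[\phi]=\sum_j\Big\{\frac{2e_j}{m_j}\Re\la\pi_j\phi,a(\delta_j)\phi\ra
+2\kappa\Re\la\sigma_j\phi,a(\tilde\delta_j)\phi\ra
+\frac{e_j^2}{2m_j}\mathcal N(\delta_j;\phi)\Big\},
\end{equation}
where $\sigma_0=0$.

\subsection{The ionization threshold}
For fixed nuclei, the next lemma is known from \cite{GLL,Gr}; see also
\cite{LMS}. We include a proof which covers all clusters.

\begin{lemma}\label{thr}
There are $R,\gamma>0$ such that $h_P[\phi]\ge(E+2\gamma)\|\phi\|^2$ for all $P$
and all $\phi\in\Q$ supported in $\{|\xi|\ge R\}$.
\end{lemma}

\begin{proof}
There is nothing to prove for a single particle. Otherwise, let $E'>E$ be the
minimum of $E_{\C'}+E_{\C''}$ over all decompositions. By \eqref{spread}, it
suffices to show that $h\ge E'-o(1)$ on vectors supported in $\{|\xi|\ge R\}$,
as $R\to\infty$. A fixed nucleus is counted as a particle in this proof.

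Given $\ell$, let $R/\ell$ be large enough. Then for each configuration with
$|\xi|\ge R$ there are $\mu$ and $t\in\ell\mathbb Z$ such that the slab
$|x_\mu-t|<3\ell$ is empty and has particles on both sides. Choose a Lipschitz
function $0\le\chi\le1$ with $\chi=0$ on $[-2,2]$ and $\chi=1$ outside $[-3,3]$.
Put $\chi_{\mu,t}=\prod_j\chi((x_{j,\mu}-t)/\ell)$ if both sides of the plane
$x_\mu=t$ are occupied, and $\chi_{\mu,t}=0$ otherwise. On $\{|\xi|\ge R\}$ we
have $\sum\chi_{\mu,t}^2\ge1$, and at each point only boundedly many
$\chi_{\mu,t}$ have nonzero gradient. After normalization, these functions form
a partition of unity with IMS error $O(\ell^{-2})$.

Each localized vector is a sum of disjointly supported pieces, labelled by the
set of particles on the left. We may thus consider a normalized $\Psi$ in which
$\C'$ lies in $\{x_\mu\le t-2\ell\}$ and $\C''$ in $\{x_\mu\ge t+2\ell\}$. The
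potential between these clusters is $o(1)$ as $\ell\to\infty$.

Let $\theta(y)$ increase linearly in $y_\mu$ from $0$ to $\pi/2$ on
$[t-\ell,t+\ell]$, and be constant on either side. Set $\sfc=\cos\theta$,
$\sfs=\sin\theta$, and $\mathsf m=\mathbf 1_{|k|>\varepsilon}$. The map
$SF=\sfc\,\mathsf mF\oplus\sfs\,\mathsf mF\oplus(1-\mathsf m)F$ is isometric, so
$\Gamma(S)\Psi$ is a normalized vector with three Fock spaces. Let $H_{\C'}$ act
on the first of these and $H_{\C''}$ on the second. The expectation of their
sum is at least $E'$.

We evaluate this expectation by \eqref{normal} and
$a(F)\Gamma(S)=\Gamma(S)a(S^*F)$. By Lemma~\ref{A1} i), the field energy is
\[
\dG\big(\mathsf m(\sfc\omega\sfc+\sfs\omega\sfs)\mathsf m\big)
\le\big(1+C(\ell\varepsilon)^{-1}\big)H_f .
\]
The coupling functions change by $\delta_j=(\mathsf m\sfc-1)G_{x_j}$ on $\C'$
and by $\delta_j=(\mathsf m\sfs-1)G_{x_j}$ on $\C''$. On the support of $\Psi$,
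\[
\|\delta_j\|+\|\omega^{-1/2}\delta_j\|\le C\varepsilon^{1/2}
+(1+\varepsilon^{-1/2})\|\mathbf 1_{|y|\ge\ell}\,G\|,
\]
and similarly for $\tilde\delta_j$. By \eqref{change} and \eqref{std}, we obtain
$E'\le h[\Psi]+o(1)(h[\Psi]+C)$, where first $\ell\to\infty$ and then
$\varepsilon\to0$.
\end{proof}

\subsection{Infrared bounds}
Let $\Pi_\nu$ be the projection onto the states with at most $\nu$ photons, all
in the shell $1/\nu\le|k|\le\nu$. Let $\Pi_\nu'$ be the same projection with at
most $\nu-1$ photons. In this subsection, $(\Pi,\Pi')$ is either
$(\Pi_\nu,\Pi'_\nu)$ or $(1,1)$. We denote by $E^\Pi$ the infimum of $h_P[\phi]$
over all $P$ and all normalized $\phi\in\Pi\Q$, and we put
\[
q_P=h_P-E^\Pi\ge0\ \text{ on }\Pi\Q,\qquad
\|\phi\|_k^2=q_P[\phi]+|k|\,\|\phi\|^2 .
\]
The norm dual to $\|\cdot\|_k$ is $\|\cdot\|_{-k}\le|k|^{-1/2}\|\cdot\|$.
Finally, let
\[
J(k)=\sum_je^{-ik\cdot\xi_j}\sum_\mu\Big(\frac{e_j}{m_j}G^\mu(k)\,\pi_{j,\mu}
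+\kappa\,\tilde G_0^\mu(k)\,\sigma_{j,\mu}\Big).
\]

\begin{lemma}\label{ir}
Let $\psi\in\Pi\Q$ be normalized, with
$\|\la\xi\ra\psi\|+\sum_j\|\la\xi\ra\pi_j\psi\|\le C_0$. For $k\neq0$, define
$u^0(k)\in\Pi'\Q$ by
\begin{equation}\label{pull}
(q_{P-k}+|k|)\big(\phi,u^0(k)\big)=-\la\phi,J(k)\psi\ra
\qquad\text{for all }\phi\in\Pi'\Q .
\end{equation}
Then for $q_P[\psi]\le|k|\le\Lambda$,
\begin{equation}\label{irb}
\|v\psi\|_{-k}\le C,\qquad\|u^0(k)\|_k\le C|k|^{-1/2},\qquad
\|\nabla u^0(k)\|_k\le C|k|^{-3/2},
\end{equation}
with $C$ independent of $\Pi$ and $P$. If $\Pi=1$, we have in addition
\begin{equation}\label{lead}
\Big\|u^0(k)+\sum_\mu G^\mu(k)(q_P+|k|)^{-1}v_\mu\psi\Big\|_k\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=M^{-1}\sum_j\pi_j$, so that $q_{P+p}=q_P+p\cdot w+p^2/2M$. Multiplication
by $\exp(ip\cdot\sum_je_j\xi_j)$ preserves $\Pi\Q$. It transforms
$\pi_j(P+p\sum_le_l)$ into $\pi_j(P)+e_jp$. Since $q_{P'}\ge0$ for every $P'$,
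we conclude that
\[
\pm p\cdot v\le q_P+Cp^2,\qquad\pm p\cdot w\le q_P+Cp^2\qquad(p\in\R^3).
\]
Taking $|p|=|k|^{1/2}$, we get
\begin{equation}\label{sum}
|\la\phi,v\phi'\ra|+|\la\phi,w\phi'\ra|\le C|k|^{-1/2}\|\phi\|_k\|\phi'\|_k .
\end{equation}
As $\|\psi\|_k^2\le2|k|$, this proves the first bound in \eqref{irb}.

By \eqref{sum}, the form $q_{P-k}-q_P$ is bounded by
$C|k|^{1/2}\|\cdot\|_k^2$. Hence $q_{P-k}+|k|\le C(q_P+|k|)$, and the reverse
bound follows by exchanging $P$ and $P-k$. Therefore the solution operator of
\eqref{pull} is uniformly bounded from $\|\cdot\|_{-k}$ to $\|\cdot\|_k$.

Write $J(k)=\sum_\mu G^\mu(k)v_\mu+J'(k)$. The moment assumption gives
$\|J'\psi\|\le C|k|^{1/2}$ and $\|\nabla J'\psi\|\le C|k|^{-1/2}$. Thus
\[
\|J'\psi\|_{-k}\le C,\qquad\|J\psi\|_{-k}\le C|k|^{-1/2},\qquad
\|\nabla J\psi\|_{-k}\le C|k|^{-3/2}.
\]
The form $\nabla_k(q_{P-k}+|k|)=-w+k/M+k/|k|$ is bounded by
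$C|k|^{-1}\|\cdot\|_k^2$. The remaining bounds in \eqref{irb} now follow from
\eqref{pull} and its derivative. Finally, \eqref{lead} follows from the
resolvent identity and the bounds on $q_{P-k}-q_P$ and $J'\psi$.
\end{proof}

\subsection{Proof of Theorem \ref{gs}}
Since $\mathcal D$ is a core, $E^{\Pi_\nu}$ decreases to $E$. Choose $P_\nu$ so
that the operator $q_\nu$ associated with $q_{P_\nu}$ on $\Pi_\nu\Q$ has
spectrum below $\nu^{-3}$. Let $\psi_\nu$ be a normalized vector in its spectral
subspace $\mathcal S_\nu$ for $[0,\nu^{-3}]$. The $P_\nu$ are bounded, and we
may assume that $P_\nu\to P$.

\subsubsection{Localization of the particles}
Let $g=\min\{(|\xi|-R)_+,t\}$, and let $\mathsf a$ be the norm of $g$ restricted
to $\mathcal S_\nu$. For large $\nu$ and normalized $\phi\in\mathcal S_\nu$,
Lemma~\ref{thr} and \eqref{ims} give
\[
\gamma\|g\phi\|^2\le q_\nu[g\phi]\le\Re\la g\phi,gq_\nu\phi\ra+C
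\le\nu^{-3}\mathsf a^2+C .
\]
Hence $\mathsf a\le C$ and $q_\nu[g\phi]\le C$. Letting $t\to\infty$, we see that
the moment assumption of Lemma~\ref{ir} holds for $\psi_\nu$, uniformly in
$\nu$.

\subsubsection{Compactness}
Let $u_\nu(k)=a(k)\psi_\nu$. We evaluate $q_\nu(a^*(F)\phi,\psi_\nu)$ for
$\phi\in\Pi'_\nu\Q$ and $F$ supported in the shell, using
$a(k)\pi_j(P)=\pi_j(P-k)a(k)+e_jG_{\xi_j}(k)$ and $k\cdot G=0$. For almost all
$k$ in the shell, this gives the pull-through formula
\begin{equation}\label{pullnu}
(q_{P_\nu-k}+|k|)(\phi,u_\nu(k))=\la\phi,a(k)q_\nu\psi_\nu-J(k)\psi_\nu\ra .
\end{equation}
We have $\int\|a(k)q_\nu\psi_\nu\|^2dk\le\nu^{-5}$, and $|k|\ge1/\nu$ in the
shell. Consequently, $u_\nu$ differs from the function $u^0_\nu$ of
Lemma~\ref{ir}, restricted to the shell, by a term which tends to zero in
$L^2(dk)$. On $|k|\le\Lambda$ this also holds in $L^2(dk;\Q)$.

By \eqref{irb}, these restrictions of $u_\nu^0$ are bounded by
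$C|k|^{-1}\mathbf 1_{|k|\le\Lambda}$, and for large $\nu$ they are uniformly
Lipschitz on each set $|k|\ge\varepsilon$. Thus $\la N_f\ra_{\psi_\nu}\le C$.
Moreover, for every $\varepsilon>0$ there is a finite rank projection
$\mathsf p$ in $\h$, onto step functions, such that for large $\nu$
\[
\|(1-\Gamma(\mathsf p))\psi_\nu\|^2\le\la\dG(1-\mathsf p)\ra_{\psi_\nu}
=\|(1-\mathsf p)u_\nu\|^2\le\varepsilon .
\]
Up to an arbitrarily small error, the photon states of all $\psi_\nu$ therefore
lie in one finite dimensional space. The norms of $p_j^{\rm rel}\psi_\nu$ and
$\la\xi\ra\psi_\nu$ are bounded. By Rellich's theorem, a subsequence converges
to a normalized $\psi$, in norm and weakly in $\Q$. Lower semicontinuity gives
$h_P[\psi]\le E$, so $\psi$ is a ground state. It inherits the first two bounds
in i).

\subsubsection{Regularity}
We have $u=0$ for $|k|>\Lambda$, and $u_\nu\to u$ weakly in $L^2(dk;\Q)$ on
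$|k|\le\Lambda$. Passing to the limit in \eqref{pullnu} with
$\phi\in\mathcal D$, we find that $u$ solves \eqref{pull} with $\Pi=1$. In
particular $k\cdot u(k)=0$, and \eqref{irb}, \eqref{lead} hold for all
$0<|k|\le\Lambda$.

Letting $k\to0$ in the first bound of \eqref{irb}, we get
$|\la\phi,v_\mu\psi\ra|\le C\|q^{1/2}\phi\|$ for all $\phi\in\Q$. This provides
the vectors $z_\mu$. As $k\to0$, the spectral theorem shows that
\[
|k|^{1/2}(q+|k|)^{-1}q^{1/2}z_\mu\to0,\qquad q(q+|k|)^{-1}z_\mu\to z_\mu .
\]
Together with \eqref{irb} and \eqref{lead}, this proves ii) and iii).

It remains to take $\phi=g^2u(k)$ in \eqref{pull}. By Lemma~\ref{thr} and
\eqref{ims},
\[
\gamma\|gu\|^2\le\|gu\|\,\|gJ\psi\|+C\|u\|^2 .
\]
Hence $\|\la\xi\ra u(k)\|\le C|k|^{-1}$, which is the last claim in i). \qed

\section{Energy of two distant clusters}

Let $\C_1$ consist of the nucleus and $n$ electrons, and $\C_2$ of $K$ further
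electrons. We assume that both are bound. The index $i=1,2$ distinguishes their
masses, centers, and the objects of Theorem~\ref{gs}. For $0\le l\le n$ we put
$\bar\xi_l=\la\psi_1,\xi_l\psi_1\ra$, with $\bar\xi_0=0$ if $m_0=\infty$.

\begin{theorem}\label{two}
Let $\bar V,\bar W$ be real functions on $\R^3$, bounded in modulus by
$C(1+|x|)^{-1}$, which majorize $V,W$ outside a ball. Let
$f\in C_0^\infty(\R^3\setminus\{0\})$ be real and normalized, and
$f_L=L^{-3/2}f(\cdot/L)$. Then, as $L\to\infty$,
\begin{equation}\label{twoeq}
\begin{split}
E_{n+K}-E_n-E_K^0\le{}&\Big(\frac1{2M_1}+\frac1{2M_2}\Big)\|\nabla f_L\|^2
+K\int f_L^2\,(\bar V+n\bar W)\\
&+K\int\nabla(f_L^2)\cdot\Big(\bar\xi_0\bar V+\sum_{l=1}^n\bar\xi_l\bar W\Big)
+o(L^{-2}).
\end{split}
\end{equation}
\end{theorem}

\subsection{The trial state}
After rescaling $L$, we may assume that $f$ is supported in $\{|x|\ge3\}$. We
write $b=X_2-X_1$ and $\hat b=b/L$.

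The tensor product of the two fiber spaces contains
$\F\otimes\F=\F(\h\oplus\h)$. On it we consider $\Phi=\psi_1\otimes\psi_2$ and
$q=q_1\otimes1+1\otimes q_2$. For $\lambda=(i,\mu)$, let $v_\lambda$ be the
$\mu$-th component of the current of $\C_i$. Put
$z_{(1,\mu)}=z_{1,\mu}\otimes\psi_2$ and $z_{(2,\mu)}=\psi_1\otimes z_{2,\mu}$.
Then
\begin{equation}\label{z}
v_\lambda\Phi=q^{1/2}z_\lambda,\qquad z_\lambda\perp\ker q,\qquad
z_{(1,\mu)}\perp z_{(2,\mu')} .
\end{equation}
Given $\varepsilon>0$, we can therefore fix vectors $\eta_\lambda$ in the
algebraic tensor product of the two cores with
\begin{equation}\label{eta}
\sum_\lambda\|q^{1/2}\eta_\lambda+z_\lambda\|^2\le\varepsilon .
\end{equation}

The Hamiltonian of $\C_2$ is rotation invariant. We apply a rotation
$O\in SU(2)$ to $P_2$, to $\psi_2$, and to the second tensor factor of
$z_\lambda$ and $\eta_\lambda$, rotating also the index $\mu$ when $i=2$. All the
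above properties are preserved. At the end we will \emph{average} over $O$.
Bounds $O(L^{-p})$ are uniform in $\hat b\in\operatorname{supp}f$ and in $O$. By
$o(L^{-p})$ we mean a term $O(L^{-p})$ whose product with $L^p$ tends to zero
for each $\hat b$ and $O$. By dominated convergence, such terms remain
$o(L^{-p})$ after integration over $\hat b$ and $O$.

Let $\theta$ be smooth and real, with $\theta(y)=0$ for $|y|\le1$ and
$\theta(y)=\pi/2$ for $|y|\ge2$. Define
\begin{equation}\label{rot}
\theta_L(y)=\theta\Big(\frac{y-X_1}{L}\Big),\quad\sfc=\cos\theta_L,\quad
\sfs=\sin\theta_L,\quad
\sfr=\begin{pmatrix}\sfc&\sfs\\-\sfs&\sfc\end{pmatrix}.
\end{equation}
The operator $U=\Gamma(\sfr)$ is unitary on $\F\otimes\F$, and
$a(F\oplus0)U=Ua(\sfc F\oplus\sfs F)$. The first Fock space of the image will be
the physical one. It receives the photons of $\C_1$ near $X_1$, and those of
$\C_2$ elsewhere. Let
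\[
\mathcal T=e^{iX_1\cdot(P_1-P_f)}\otimes e^{iX_2\cdot(P_2-P_f)} .
\]
Conjugation by $\mathcal T$ shifts the origin of the $i$-th copy of $\h$ to
$X_i$; we denote this shift on $\h\oplus\h$ by $\mathsf t$. For a function $F$,
set
\begin{align*}
\delta^{(1)}[F]&=\mathsf t\big[(\sfc-1)F(\cdot-X_1)\oplus\sfs F(\cdot-X_1)\big],\\
\delta^{(2)}[F]&=\mathsf t\big[\sfc F(\cdot-X_2)\oplus(\sfs-1)F(\cdot-X_2)\big].
\end{align*}
These depend on $X_1,X_2$ only through $b$, and on $F$ only through its values
on $\{|y|\ge L\}$. The $i$-th component of $\delta^{(i)}[F]$ is $\tau_iF$, where
\[
\tau_1(y)=\cos\theta(y/L)-1,\qquad\tau_2(y)=\sin\theta(y/L+\hat b)-1 .
\]
Since $\sfc^2+\sfs^2=1$,
\begin{equation}\label{gram}
\la\delta^{(i)}[F],\delta^{(i)}[F']\ra=-2\la\tau_iF,F'\ra .
\end{equation}
Let $G^\circ$ be obtained from $G$ by replacing $\zeta$ by the constant
$\zeta(0)$. For $j\in\C_i$ and $\lambda=(i,\mu)$, define
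\[
\delta_j=\delta^{(i)}[G_{\xi_j}],\qquad
\tilde\delta_j=\delta^{(i)}[\tilde G_{\xi_j}],\qquad
d_\lambda=\delta^{(i)}[G^{\circ\mu}] .
\]
The trial state, before antisymmetrization between the clusters, is
\begin{equation}\label{trial}
\Xi=\sff\,U\mathcal T\,\Theta,\qquad\Theta=\Phi+\Phi',\qquad
\Phi'=\sum_\lambda a^*(d_\lambda)\eta_\lambda,\qquad\sff=g(X_1)f_L(b).
\end{equation}
Here $g$ is real, smooth and normalized, with $\|\nabla g\|\le L^{-2}$. If
$m_0=\infty$, we omit $g$, the integration over $X_1$, and all derivatives in
$X_1$.

Let $h'$ be the form of $H_{n+K}$ without the potential between the clusters,
acting on the first Fock space, plus $H_f$ on the second Fock space, minus
$E_n+E^0_K$. For $j\in\C_i$, conjugation by $U\mathcal T$ turns $p_j$ into
$p_j(P_i)+\frac{m_j}{M_i}Y_i$, where
\[
Y_1=-i\nabla_{X_1}+D,\qquad Y_2=-i\nabla_{X_2},\qquad
D=\dG\Big(\mathsf t\,\nabla\theta_L
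\begin{pmatrix}0&i\\-i&0\end{pmatrix}\mathsf t^*\Big).
\]
It turns $G_{x_j}$ into $G_{\xi_j}+\delta_j$, with $G_{\xi_j}$ placed in the
$i$-th copy of $\h$, and it acts likewise on $\tilde G_{x_j}$. Thus
\eqref{normal} and \eqref{change} give the identity
\begin{equation}\label{ident}
h'[\Xi]=\iint\sff^2\Big\{q[\Theta]+\la\Theta,\dG(\mathsf t\Omega\mathsf t^*)
\Theta\ra+\I[\Theta]\Big\}\,dX_1dX_2+\mathcal K .
\end{equation}
Here $\Omega=\sfr^*\omega\sfr-\omega$ on $\h\oplus\h$, and
\begin{gather*}
\mathcal K=\sum_{i=1,2}\iint\Big\{\frac1{2M_i}\|Y_i\sff\Theta\|^2
+\Re\la Y_i\sff\Theta,\sff Z_i\Theta\ra\Big\}\,dX_1dX_2,\\
Z_i=\frac1{M_i}\sum_{j\in\C_i}\big(p_j(P_i)+2e_ja(G_{\xi_j}+\delta_j)\big).
\end{gather*}
The estimates below show in particular that $\Xi$ is in the form domain.

\subsection{Localization estimates}
By Lemma~\ref{A2}, $Ld_\lambda$ is the unitary dilation by $L$ of a real
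function in $H^1$, which depends smoothly on $\hat b$ and not on $L$. Hence
\[
\Delta_{\lambda\lambda'}=L^2\la d_\lambda,d_{\lambda'}\ra
\]
is a bounded real symmetric matrix independent of $L$. Furthermore,
$Ld_\lambda$ and $L^2\nabla_bd_\lambda$ are bounded and tend weakly to zero, and
$\|\omega d_\lambda\|=O(L^{-2})$. The same lemma gives, for $j\in\C_i$,
\begin{equation}\label{rest}
\|\delta_j^\mu-d_{(i,\mu)}\|+\|\tilde\delta_j\|\le C\la\xi\ra L^{-1},
\end{equation}
and shows that the left side is $o(L^{-1})$ for each fixed $\xi$.

\subsubsection{The correction $\Phi'$}
\begin{lemma}\label{corr}
The vectors $L\Phi'$ are bounded in the form norm and tend weakly to zero. For
$j\in\C_i$ and $\lambda=(i,\mu)$,
\begin{gather}
\|a(\delta_j)\Theta\|+\|a(\tilde\delta_j)\Theta\|+\|a(d_\lambda)\Phi\|
=o(L^{-1}),\label{c1}\\
a(\delta^\mu_j)\Phi'=L^{-2}\sum_{\lambda'}\Delta_{\lambda\lambda'}
\eta_{\lambda'}+o(L^{-2}),\qquad a(\tilde\delta_j)\Phi'=o(L^{-2}),\label{c2}\\
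q[\Theta]=L^{-2}\sum_{\lambda,\lambda'}\Delta_{\lambda\lambda'}
\la q^{1/2}\eta_\lambda,q^{1/2}\eta_{\lambda'}\ra+o(L^{-2}).\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
For a fixed $\phi$ in the domain of $N_f^{1/2}$, the map
$F\mapsto a(F)\phi$ is Hilbert--Schmidt. Therefore
$a(d_\lambda)\phi=o(L^{-1})$. If $\la\xi\ra N_f^{1/2}\phi$ has finite norm, then
\eqref{rest} and dominated convergence in $\xi$ give
$a(\delta_j)\phi=o(L^{-1})$ and $a(\tilde\delta_j)\phi=o(L^{-1})$. This applies
to $\Phi$ and to $\eta_\lambda$. Now \eqref{c2} follows from the commutation
relations and \eqref{rest}, and \eqref{c1} follows as well.

Since $q\Phi=0$, we have $q[\Theta]=q[\Phi']$. The commutator of
$a^*(d_\lambda)$ with $\pi_j$, $B$ or $H_f$ is a linear combination of scalar
products of $d_\lambda$ with $G_{\xi_j}$ or $\tilde G_{\xi_j}$, and of creation
operators of $k$ or $\omega$ times components of $d_\lambda$. On a fixed vector
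with finitely many photons, these are $o(L^{-1})$. For two such vectors,
\[
\la a^*(d_\lambda)\phi,a^*(d_{\lambda'})\phi'\ra
=L^{-2}\Delta_{\lambda\lambda'}\la\phi,\phi'\ra+o(L^{-2}).
\]
Applying this to each term of $q$ gives \eqref{c3} and the bound in form norm.
The weak convergence follows from that of $Ld_\lambda$.
\end{proof}

\subsubsection{Localization error for the field energy}
\begin{lemma}\label{field}
We have $\la\Theta,\dG(\mathsf t\Omega\mathsf t^*)\Theta\ra=o(L^{-2})$.
\end{lemma}

\begin{proof}
We first show that $\int\min\{1,|y|/L\}^2\|u_i(y)\|^2dy=o(L^{-1})$. Split $u_i$
by a smooth cutoff in $k$ at the scale $t/L$. For fixed $t$, the low momentum
part has squared norm $o(L^{-1})$, because $\|u_i(k)\|=o(|k|^{-1})$. For the
other part we bound the weight by $|y|/L$, and use Theorem~\ref{gs} ii). This
gives at most $CL^{-2}\int_{|k|\ge t/L}|k|^{-4}dk=C(tL)^{-1}$. Since $t$ is
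arbitrary, the claim follows.

By Lemma~\ref{A1} ii), the expectation in question is bounded by
\[
\frac CL\Big(\sum_i\int\min\{1,|y|/L\}^2\|u_i(y)\|^2dy
+\|N_f^{1/2}\Phi'\|^2\Big)=o(L^{-2}).\qedhere
\]
\end{proof}

\subsubsection{Localization error for the coupling to the field}
\begin{lemma}\label{coupl}
Up to terms with zero average over $O$,
\[
\I[\Theta]=L^{-2}\sum_{\lambda,\lambda'}\Delta_{\lambda\lambda'}
\Re\big\{\la z_\lambda,z_{\lambda'}\ra
+2\la z_\lambda,q^{1/2}\eta_{\lambda'}\ra\big\}+o(L^{-2}).
\]
\end{lemma}

\begin{proof}
By \eqref{std}, \eqref{rest} and \eqref{c1}, the terms
$\mathcal N(\delta_j;\Theta)$ are $o(L^{-2})$. The same is true for
$\la\pi_j\Phi',a(\delta_j)\Theta\ra$ and
$\la\sigma_j\Phi',a(\tilde\delta_j)\Theta\ra$. By \eqref{c2} and \eqref{z}, the
terms with $\Phi$ on the left and $\Phi'$ on the right produce the second
summand in the braces. It remains to consider
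$\la\pi_j\Phi,a(\delta_j)\Phi\ra$ and
$\la\sigma_j\Phi,a(\tilde\delta_j)\Phi\ra$ for $j\in\C_i$. We treat the two
components of $\delta_j$ and $\tilde\delta_j$ separately.

\emph{Photons of the other cluster.} For $i=1$, these terms are linear in the
mean field $\bar u_2(k)=\la\psi_2,u_2(k)\ra$. This field is transversal, so its
average over $O$ vanishes by Lemma~\ref{A3}. For $i=2$, they have the form
$\la\pi_j\psi_2,\mathcal A(\xi_j)\psi_2\ra$ or
$\la\sigma_j\psi_2,\mathcal A(\xi_j)\psi_2\ra$. Here $\mathcal A(\xi_j)$ is the
scalar product of $G_{\xi_j}$ or $\tilde G_{\xi_j}$ with an element of $\h$
independent of $O$. Thus $\mathcal A$ is a smooth, bounded, divergence free
field. Rotating $\psi_2$ amounts to rotating $\mathcal A$, and the average
vanishes again by Lemma~\ref{A3}.

\emph{Photons of the same cluster.} We drop the index $i$. We have to estimate
$\la\pi_j\psi,a(\tau G_{\xi_j})\psi\ra$ and
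$\la\sigma_j\psi,a(\tau\tilde G_{\xi_j})\psi\ra$. Decompose
$G_{\xi_j}=G^\circ+F_{\xi_j}+F^\infty$ as in Lemma~\ref{A2}. The contribution of
$F^\infty$ is smaller than any power of $1/L$.

For $F_{\xi_j}$, write $\tau(y)=L^{-2}|y|^2\varrho(y/L)$. The function $\varrho$
is smooth, vanishes near $0$, and lies in $L^2$ together with all its
derivatives. Its Fourier transform is thus integrable, with integral zero. It
follows that $\varrho(y/L)$, acting as a convolution in $k$, is uniformly
bounded on the vector valued space $L^{4/3}(dk)$, and tends strongly to zero
there. By Theorem~\ref{gs} ii), $\nabla u$ belongs to this space. Parseval's
identity gives
\[
a(\tau F_{\xi_j})\psi=L^{-2}\int\overline{\nabla F_{\xi_j}(k)}\cdot
\big(\varrho(y/L)\nabla u\big)(k)\,dk .
\]
By \eqref{Fb} and H\"older's inequality,
\[
|\la\pi_j\psi,a(\tau F_{\xi_j})\psi\ra|\le CL^{-2}\|\la\xi\ra\pi_j\psi\|\,
\|\varrho(y/L)\nabla u\|_{L^{4/3}}=o(L^{-2}).
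\]
The same argument applies to the spin term.

The contribution of $G^\circ$, summed over $j$, is
$2\Re\sum_\mu\la v_\mu\psi,a(\tau G^{\circ\mu})\psi\ra$. Let $S^\mu$ be the
function $\tau G^{\circ\mu}$ at $L=1$. It lies in all Sobolev spaces $H^s$, so
$\int|S^\mu(k)|\,|k|^{-1/2}dk<\infty$. By scaling, Theorem~\ref{gs} iii), and
dominated convergence,
\begin{align*}
L^2\la v_\mu\psi,a(\tau G^{\circ\mu})\psi\ra
&=\int\overline{S^\mu(k)}\cdot L^{-1/2}\la v_\mu\psi,u(k/L)\ra\,dk\\
&\longrightarrow-\sum_{\mu'}\la z_\mu,z_{\mu'}\ra\la S^\mu,G^{\circ\mu'}\ra .
\end{align*}
By \eqref{gram},
$\la S^\mu,G^{\circ\mu'}\ra=-\frac12\Delta_{(i,\mu)(i,\mu')}$. We sum over $\mu$
and $i$. In view of the last relation in \eqref{z}, this yields the first
summand in the braces.
\end{proof}

\subsubsection{Motion of the centers}
\begin{lemma}\label{centers}
Up to a term with zero average over $O$,
\[
\mathcal K=\Big(\frac1{2M_1}+\frac1{2M_2}\Big)\|\nabla f_L\|^2+o(L^{-2}).
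\]
\end{lemma}

\begin{proof}
The operator $D$ moves one photon from one Fock space to the other. Its
coefficient is $O(L^{-1})$, and is supported at distance at least $L$ from both
centers. The inequality $\|a^*(F)\phi\|\le\|F\|\,\|(N_f+1)^{1/2}\phi\|$ and the
product form of $\Phi$ give
\[
\|D\Phi\|\le\frac CL\sum_i\Big(\int_{|y|\ge L}\|u_i(y)\|^2dy\Big)^{1/2}
=o(L^{-1}).
\]
The vectors $L^2D\Phi'$ are bounded. They tend weakly to zero, because $LD$
tends strongly to zero on vectors with finitely many photons. The vectors
$L^2\nabla_b\Phi'$ are also bounded and tend weakly to zero. In particular,
$Y_i\Theta=o(L^{-1})$.

We have $Y_i\sff\Theta=-i(\nabla_{X_i}\sff)\Theta+\sff Y_i\Theta$ and
$\|\Theta\|^2=1+o(L^{-1})$. Hence the terms $\|Y_i\sff\Theta\|^2$ give the
asserted main term, up to $o(L^{-2})$.

Let $Z_i^0$ be $Z_i$ without the $\delta_j$. By Lemma~\ref{corr},
\[
Z_i\Theta=Z_i^0\Phi+O(L^{-1}),\qquad
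\la\Theta,Z_i\Theta\ra=\la\Phi,Z_i^0\Phi\ra+o(L^{-1}).
\]
The constant $\la\Phi,Z^0_i\Phi\ra$ integrates to zero against
$\sff\nabla_{X_i}\sff$. The terms containing $\nabla\sff$ thus contribute
$o(L^{-2})$. Finally, the weak convergence above shows that
\[
\sum_i\la Y_i\Theta,Z_i\Theta\ra=\la D\Phi,Z_1^0\Phi\ra+o(L^{-2}).
\]
Since $Z_1^0$ acts only on the first cluster, the first term on the right is
real linear in $\bar u_2$. Its average is zero.
\end{proof}

\subsection{Proof of Theorem \ref{two}}
The terms of order $L^{-2}$ in \eqref{c3} and in Lemma~\ref{coupl} complete a
square. Their sum is
\[
L^{-2}\sum_{\lambda,\lambda'}\Delta_{\lambda\lambda'}
\Re\la q^{1/2}\eta_\lambda+z_\lambda,\;q^{1/2}\eta_{\lambda'}+z_{\lambda'}\ra
\le C\varepsilon L^{-2}
\]
by \eqref{eta}, with $C$ independent of $\varepsilon$. Using also
Lemmas~\ref{field} and \ref{centers} in \eqref{ident}, we find that on average
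over $O$,
\begin{equation}\label{hp}
h'[\Xi]\le\Big(\frac1{2M_1}+\frac1{2M_2}\Big)\|\nabla f_L\|^2
+C\varepsilon L^{-2}+o(L^{-2}).
\end{equation}

Next we localize the particles. Let $\xi$ comprise the internal coordinates of
both clusters. Choose smooth functions $\chi,\tilde\chi$ of $|\xi|/L$ with
$\chi^2+\tilde\chi^2=1$, such that $\chi=1$ for $|\xi|\le L/4$ and $\chi=0$ for
$|\xi|\ge L/2$. By Theorem~\ref{gs} i),
$\|\mathbf 1_{|\xi|\ge L/4}\,\Xi\|^2=o(L^{-2})$. The IMS formula and the lower
bound $h'[\tilde\chi\Xi]\ge-C\|\tilde\chi\Xi\|^2$ show that \eqref{hp} remains
true for $\chi\Xi$. Moreover, $\|\chi\Xi\|^2=1+o(L^{-1})$.

On the support of $\chi\Xi$, the electrons of $\C_1$ are within distance $L$ of
$x_0$, and those of $\C_2$ are at distance at least $2L$ from all particles of
$\C_1$. Permutations which exchange electrons between the clusters therefore
produce disjoint supports. Antisymmetrization does not change the energy of the
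normalized state.

For large $L$, the potential between the clusters is bounded above on this
support by
\[
I(b,\xi)=\sum_{j\in\C_2}\Big(\bar V(b+\xi_j-\xi_0)
+\sum_{l=1}^n\bar W(b+\xi_j-\xi_l)\Big),
\]
which is $O(L^{-1})$ there. By \eqref{c1}, the densities $\|\Theta(\xi)\|^2$ and
$\|\Phi(\xi)\|^2$ differ by $o(L^{-1})$ in $L^1(d\xi)$. Also,
$\int f_L^2(b)|I(b,\xi)|\,db\le C/L$ for all $\xi$. Hence
\[
\la\chi\Xi,I\chi\Xi\ra=\iint f_L^2(b)\,I(b,\xi)\,\|\Phi(\xi)\|^2\,db\,d\xi
+o(L^{-2}).
\]
The integral of $|\bar V|$ over any ball of radius $CL$ is $O(L^2)$. Thus
Taylor's formula for $f_L^2$ gives, for every $x\in\R^3$,
\[
\int f_L^2(b)\bar V(b+x)\,db=\int\big(f_L^2-x\cdot\nabla(f_L^2)\big)\bar V
+O(|x|^2L^{-3}),
\]
and likewise for $\bar W$. Since $\sum_{j\in\C_2}\xi_j=0$ and $|\xi|\Phi$ has
finite norm, we obtain the two integrals in \eqref{twoeq}, up to $O(L^{-3})$.

The field energy of the second Fock space is nonnegative. The variational
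principle therefore gives, for every $O$,
\[
(E_{n+K}-E_n-E^0_K)\|\chi\Xi\|^2\le h'[\chi\Xi]+\la\chi\Xi,I\chi\Xi\ra .
\]
We average over $O$ and divide by the average of $\|\chi\Xi\|^2$. As the right
side of \eqref{twoeq} is $O(L^{-1})$, the division causes an error $o(L^{-2})$.
This proves \eqref{twoeq} with an additional term $C\varepsilon L^{-2}$, and
$\varepsilon$ was arbitrary. \qed

\section{Proof of Theorems \ref{main} and \ref{anion}}

\subsection{Proof of Theorem \ref{main}}
Let $n<N$, and suppose that the ion with $n$ electrons and a cluster of $K$
electrons are both bound. By \eqref{tail}, there is
$\gamma>\frac14(1+\frac1{2M_1})$ such that $\bar V+n\bar W\le-\gamma r^{-2}$ for
large $r$. We set $\bar V=\bar W=0$ inside a large ball, and apply
Theorem~\ref{two} with a radial $f$. The last integral in \eqref{twoeq} vanishes
by symmetry, and $1/(2M_2)=1/K\le1$. Thus
\[
E_{n+K}-E_n-E_K^0\le L^{-2}\Big\{\Big(1+\frac1{2M_1}\Big)\|\nabla f\|^2
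-\gamma\int\frac{f^2}{|x|^2}+o(1)\Big\}.
\]
The constant $1/4$ in Hardy's inequality is optimal among radial functions in
$C_0^\infty(\R^3\setminus\{0\})$. We can therefore choose $f$, and then $L$, so
that the right side is negative:
\begin{equation}\label{step}
E_{n+K}<E_n+E^0_K .
\end{equation}

We now argue by induction on $N$. The bare nucleus is bound. Assume that all
ions with fewer than $N$ electrons are bound, and let $n<N$. If a cluster of
electrons is not bound, it has by definition a decomposition which does not
raise the energy. Repeating this, we find bound clusters of $K_1,\dots,K_s$
electrons with
\[
K_1+\dots+K_s=N-n,\qquad E^0_{K_1}+\dots+E^0_{K_s}\le E^0_{N-n}.
\]
We attach them to the ion one at a time. Each intermediate ion is bound, so
\eqref{step} applies at every step. This gives
\[
E_N<E_n+E^0_{K_1}+\dots+E^0_{K_s}\le E_n+E^0_{N-n},
\]
which is \eqref{bind}. The existence of the ground state follows from
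Theorem~\ref{gs}. Corollary~\ref{atoms} is the case $\bar V=-\beta Z/r$,
$\bar W=\beta/r$. \qed

\subsection{Proof of Theorem \ref{anion}}
With $\bar V=-\beta Z/r+C/r^2$ and $\bar W=\beta/r$, the inequality \eqref{tail}
holds for $n<Z$. Hence all ions with at most $Z$ electrons are bound, and
\eqref{step} holds for $n<Z$ and every bound cluster of electrons. To carry out
the induction step for $N=Z+1$, it remains to prove \eqref{step} for $n=Z$ and
$K=1$.

We use Theorem~\ref{two} with $\bar V=V$ and $\bar W=W$ outside a ball. We have
\[
V+ZW=-\beta\sum_aZ_a\frac{R_a\cdot x}{|x|^3}+O(|x|^{-3}),\qquad
\int\frac{\nabla(f_L^2)}{|x|}=\int f_L^2\frac{x}{|x|^3}.
\]
The right side of \eqref{twoeq} is therefore
\[
L^{-2}\Big\{\|\nabla f\|^2-\beta\int f^2\,\frac{\mathbf d\cdot x}{|x|^3}
+o(1)\Big\},
\]
where $\mathbf d$ is the dipole moment of $\psi_1$. Since
$\beta|\mathbf d|>d_c$, this is negative for suitable $f$ and large $L$. \qed

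\section{Appendix}

\begin{lemma}\label{A1}
{\rm i)} If $0\le\theta\le\pi/2$ and $|\nabla\theta|\le C/\ell$, then
$\sfc=\cos\theta$ and $\sfs=\sin\theta$ satisfy
$\|\sfc\omega\sfc+\sfs\omega\sfs-\omega\|\le C'/\ell$.

{\rm ii)} Let $\sfr$ be given by \eqref{rot}, $|X_2-X_1|\ge3L$, and
$\rho(y)=\min\{1,|y-X_1|/L,|y-X_2|/L\}$. Then $\Omega=\sfr^*\omega\sfr-\omega$
satisfies $|\la F,\Omega F\ra|\le CL^{-1}\|\rho F\|^2$.
\end{lemma}

\begin{proof}
We use the formula
$\la F,\omega F\ra=\frac1{2\pi^2}\iint|F(y)-F(y')|^2|y-y'|^{-4}\,dy\,dy'$, as in
\cite{LY}. It shows that the operator in i) has the kernel
\[
\pi^{-2}\big(1-\cos(\theta(y)-\theta(y'))\big)|y-y'|^{-4}.
\]
This is bounded by $C\min\{1,|y-y'|^2/\ell^2\}|y-y'|^{-4}$, and the Schur test
gives i).

For ii), we may assume $L=1$ by scaling. The entries of $\sfr$ are constants
plus functions in $C_0^\infty$. Since $\big||k|-|k'|\big|\le|k-k'|$, the operator
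$\Omega=\sfr^*[\omega,\sfr]$ is bounded. On the shell
$\Sigma=\{\frac12\le|y-X_1|\le\frac52\}$ we have $\rho\ge\frac12$. This takes
care of $\mathbf 1_\Sigma\Omega\mathbf 1_\Sigma$.

The rest of $\Omega$ has the kernel
$\pi^{-2}(1-\sfr(y)^*\sfr(y'))|y-y'|^{-4}$, restricted to pairs with at least one
point outside $\Sigma$. For such pairs, $\sfr(y)=\sfr(y')$ unless
$|y-y'|\ge\frac12$. The kernel is thus bounded by $C(1+|y-y'|)^{-4}$, which
defines a bounded form on $L^1+L^2$. As $\rho^{-1}\in L^2+L^\infty$, the norm of
$F$ in $L^1+L^2$ is at most $C\|\rho F\|$.
\end{proof}

\begin{lemma}\label{A2}
In the position variable, $G^\circ$ is real, smooth for $y\ne0$, and homogeneous
of degree $-5/2$. For $x\in\R^3$ we have $G_x=G^\circ+F_x+F^\infty$, where
$F^\infty(y)$ decays faster than any power as $|y|\to\infty$, and for some
$\Lambda'$,
\begin{equation}\label{Fb}
|\nabla_kF_x(k)|+|\nabla_k\tilde G_x(k)|\le C\la x\ra\,|k|^{-1/2}
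\mathbf 1_{|k|\le\Lambda'} .
\end{equation}
In particular, $|y|F_x$ and $|y|\tilde G_x$ have $L^2$ norm at most
$C\la x\ra$.
\end{lemma}

\begin{proof}
The function $G^\circ(k)$ is real, even, smooth for $k\neq0$, and homogeneous of
degree $-1/2$. This gives the first claim. Let $\zeta_0\in C_0^\infty(\R^3)$
equal $1$ near the origin, and put $F^\infty=(\zeta_0-1)G^\circ$ and
$F_x=G_x-\zeta_0G^\circ$. All $k$-derivatives of $F^\infty$ of order at least
three are integrable, which gives the decay. The function
$\zeta(|k|)e^{-ik\cdot x}-\zeta(0)\zeta_0(k)$ vanishes at $k=0$ and has Lipschitz
constant at most $C\la x\ra$. This proves \eqref{Fb} for $F_x$. For $\tilde G_x$
one uses the additional factor $k$ coming from the curl.
\end{proof}

\begin{lemma}\label{A3}
Let $\mathcal A$ be a vector field on $\R^3$, and
$\bar{\mathcal A}(x)=\int_{SO(3)}O^{-1}\mathcal A(Ox)\,dO$. Then
$\bar{\mathcal A}=0$ if $x\cdot\mathcal A(x)=0$, or if $\mathcal A$ is smooth and
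divergence free.
\end{lemma}

\begin{proof}
The field $\bar{\mathcal A}$ commutes with rotations, so it has the form
$\varphi(|x|)x$. In the first case it is also orthogonal to $x$. In the second
case it is continuous, and its flux through every sphere around the origin is
zero.
\end{proof}

\end{document}
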